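# Significance Tests for Predetermined Covariates in Nonparametric Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find how small an effect a nonparametric significance test can detect when covariates may react to past responses and no mixing is assumed. For a regression of smoothness $s$ in dimension $D$, the benchmark under random sampling is $n^{-2s/(4s+D)}$. Under feedback, the minimax rate of testing is the slower estimation rate $n^{-s/(2s+D)}$. Even one known linear effect cannot be detected faster than the null regression can be estimated. If the covariates have conditional densities bounded above and below, the benchmark is recovered for $s>D/2$, while for $s<D/2$ the minimax exponent is $s(D+2s)/\{D(D+4s)\}$. With discrete covariates forming $K$ cells, the $\sqrt K$ threshold of the analysis of variance rises to at least $K^{2/3}$, and we determine it up to a logarithm. All our tests keep their level in finite samples under any feedback.

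## 1 Introduction

A significance test asks whether covariates $X\in\mathbb R^q$ can be dropped from the regression of $Y$ on $W\in\mathbb R^p$ and $X$. For random samples, Fan and Li (1996) and Lavergne and Vuong (2000) smooth over all $D=p+q$ covariates, and Delgado and González Manteiga (2001) use a marked empirical process. Lavergne, Maistre and Patilea (2015) smooth over $W$ alone and detect local alternatives at a rate free of $q$.

Such tests detect effects too small to be estimated. A regression of smoothness $s$ is estimated at rate $n^{-s/(2s+D)}$ (Stone, 1982), whereas the benchmark for testing is $n^{-2s/(4s+D)}$, as if the dimension were halved. See Ingster (1993), Guerre and Lavergne (2002) and, for significance, Lundborg et al. (2024).

In many applications, from Granger causality to adaptive experiments, covariates respond to past outcomes. Chen and Fan (1999), Li (1999) and Nishiyama et al. (2011) treat stationary, weakly dependent data. The regression model itself, however, says only that errors are unpredictable. To our knowledge, the power available under that assumption alone has not been determined.

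We determine it in four settings. The table gives the smallest detectable root mean square effect.

| Setting | Benchmark without feedback | With feedback |
|---|---|---|
| Smooth alternatives | $n^{-2s/(4s+D)}$ | $n^{-s/(2s+D)}$ |
| One linear alternative | $n^{-1/2}$ | $n^{-s/(2s+p)}$ |
| Smooth alternatives, bounded conditional densities | $n^{-2s/(4s+D)}$ | $n^{-2s/(4s+D)}+n^{-s(D+2s)/\{D(D+4s)\}}$ |
| $K$ cells, $k$ values of $W$ | $(\sqrt K/n)^{1/2}$ | $\{(k+K^{2/3})/n\}^{1/2}$ |

The first two rates are exact up to constants, as is the third for $s>D/2$. The third is otherwise exact up to a subpolynomial factor, and the fourth up to a logarithm. Thus feedback can remove the whole advantage of testing over estimation, and fresh randomness in the covariates restores it fully only above a smoothness threshold.

The closest earlier work concerns linear functionals. Lattimore (2023) and Lin et al. (2023) show that with adaptive covariates the error for one functional or coefficient can grow with the dimension of the whole model. Our Theorem 2 is a testing counterpart for general, possibly nonconvex, classes. Its construction uses the classical confounding of heterogeneity with contagion (Feller, 1943). The weights behind Theorem 3 adapt the online decorrelation of Deshpande et al. (2018) and the Kaczmarz iteration (Strohmer and Vershynin, 2009), with sample splitting as in Lundborg et al. (2024). The trade-off in that theorem resembles the one in mean testing under adaptive contamination (Canonne et al., 2023), although here no observation is corrupted.

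Section 2 sets out the model and the tests, Section 3 states the results, and Section 4 concludes. Proofs are in Section 5.

## 2 Testing Framework and Procedure

### 2.1 Testing Principle

We observe $(Z_t,Y_t)$, $1\le t\le n$, where $Z_t=(W_t,X_t)$. Let $\mathcal I_t$ be the $\sigma$-field of the first $t$ observations. The model is
$$
Y_t=m(Z_t)+u_t,\qquad \mathbb E[u_t\mid \mathcal I_{t-1},Z_t]=0. \tag{1}
$$
The *design* is the unknown sequence of conditional laws of $Z_t$ given $\mathcal I_{t-1}$. We test
$$
H_0:\ m(w,x)=r(w)\ \text{ for some } r\in\mathcal F
$$
against $m\in\mathcal M$. Some restriction on the null is needed even for random samples (Shah and Peters, 2020). We measure an effect at the covariates actually observed, by
$$
\Delta_n^2=\inf_{r\in\mathcal F}\frac1n\sum_{t=1}^n\{m(Z_t)-r(W_t)\}^2 .
$$
A design therefore cannot make the problem hard merely by avoiding the region where $X$ matters.

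Fix $\alpha,\beta>0$ with $\alpha+\beta<1$, and put $\gamma=\min(\alpha,\beta,1-\alpha-\beta)/10$. For a class of designs, the *minimax rate* $\rho_n^*$ is the infimum of the $\rho$ for which one test satisfies, for all designs in the class,
$$
\mathbb P(\text{reject})\le\alpha\ \text{ under } H_0,\qquad
\mathbb P(\text{accept},\ \Delta_n\ge\rho)\le\beta\ \text{ for } m\in\mathcal M .
$$

**Lemma 1.** *(i) Let $Q_0$ be a mixture of null laws and $Q_1$ a mixture of laws with $m\in\mathcal M$, all with designs in the class. If $\mathrm{TV}(Q_0,Q_1)+Q_1(\Delta_n<\rho)\le9\gamma$, then $\rho_n^*\ge\rho$.*

*(ii) Fix a design, let $Y_t\in\{-1,1\}$, and draw $m$ from a prior. The mixture has the same design, and $\mathbb E[Y_t\mid\mathcal I_{t-1},Z_t]=\hat m_t(Z_t)$. Here $\hat m_t$ is the mean of $m$ under the prior reweighted by $\prod_{i<t}\{1+Y_im(Z_i)\}$.*

*Proof.* A test of level $\alpha$ has $Q_1(\text{accept},\Delta_n\ge\rho)\ge1-\alpha-9\gamma>\beta$, which gives (i). For (ii), the design factors cancel in Bayes' formula. ∎

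Since $\hat m_t$ is a function of past data, a design with feedback may use it. Each lower bound that is due to feedback chooses the covariates so as to control the posterior mean at the point sampled next.

### 2.2 The Tests

**Least-squares test.** Let $\mathcal F_\epsilon\subset\mathcal F$ and $\mathcal M_\epsilon\subset\mathcal M$ be $\epsilon$-nets in the supremum norm, and let $x_\epsilon=\log\{2(|\mathcal F_\epsilon|+|\mathcal M_\epsilon|)/\gamma\}$. Reject if
$$
\min_{f\in\mathcal F_\epsilon}\sum_t\{Y_t-f(W_t)\}^2-\min_{f\in\mathcal M_\epsilon}\sum_t\{Y_t-f(Z_t)\}^2>\tfrac32n\epsilon^2+8x_\epsilon .
$$
This test is standard. What is new is that it cannot be improved in rate.

**Balanced test.** Local polynomial weights depend on future covariates, so under feedback they are correlated with the errors. We build weights that depend only on the past and on $Z_t$.

Cut $[0,1]^D$ into $J=M^D$ cubes with centres $z_j$. Let $\phi$ list the monomials of degree less than $s$, the constant first, and let $\iota=(1,0,\dots,0)'$. For $Z_t$ in cube $j$, put $\phi_t=\phi(M(Z_t-z_j))$. Let $c_*$ be half the smallest eigenvalue of $\int_{[-1/2,1/2]^D}\phi\phi'/|\phi|^2$.

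Each cube runs $2N$ steps, starting from $R_0=0$. At step $i$, set $\bar R_i=R_{i-1}+N^{-1}\iota\,\mathbb I(i\le N)$. Wait for the next observation in the cube with $|\langle \bar R_i,\phi_t\rangle|\ge c_*|\bar R_i||\phi_t|$, and put
$$
\omega_t=\langle \bar R_i,\phi_t\rangle/|\phi_t|^2,\qquad R_i=\bar R_i-\omega_t\phi_t .
$$
All other observations get weight zero. Let $\tilde Y_j$ be the sum of $\omega_tY_t$ over cube $j$. Running this separately on the two halves of the sample gives $\tilde Y^{(1)},\tilde Y^{(2)}\in\mathbb R^J$.

Equip $\mathbb R^J$ with $\langle f,g\rangle_J=J^{-1}\sum_j f_jg_j$. Let $\mathsf Af(w)$ be the average of $f(w,x)$ over the grid values of $x$. Let $P$ be the orthogonal projection onto the vectors $(f-\mathsf Af)(z_j)$, where $f$ is a polynomial of degree less than $s$ on each cube of a coarser partition of side $h$. With $\hat g=P\tilde Y^{(1)}$, reject if every cube completes its steps in both halves and
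$$
\langle\hat g,\tilde Y^{(2)}\rangle_J>\tau\|\hat g\|_J .
$$
The values of $M,N,h,\tau$ are given in Section 5.3.

**Block test.** With $K$ discrete cells, put $\theta=K^{-1/3}/4$. Cut the successive visits to each cell into blocks. A block $B$ that starts after $i$ visits has planned length $b_B=\max(1,\lfloor\theta i\rfloor)$ and realized length $N_B\le b_B$. Define
$$
T(f)=\sum_B b_B^{-1}\Big[\Big(\sum_{t\in B}\{Y_t-f(Z_t)\}\Big)^2-N_B\Big].
$$
Reject if $\min_{r\in\mathcal F}T(r)>(6KG/\gamma)^{1/2}$, where $G$ is the number of blocks needed to cover $n$ visits. Short blocks raise the variance, but they limit the harm done by leaving a cell at a well-chosen moment.

## 3 Theoretical Properties

### 3.1 Assumptions

**Definition 1.** Fix $s,L>0$. The class $\mathcal H_d$ consists of the functions from $[0,1]^d$ to $[-1/2,1/2]$ whose derivatives up to order $\lceil s\rceil-1$ are bounded by $L$, those of top order being Hölder with exponent $s-\lceil s\rceil+1$ and constant $L$.

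**Assumption 1.** $Z_t\in[0,1]^D$ with $p,q\ge1$, and $|Y_t|\le1$.

**Assumption 2.** Given $\mathcal I_{t-1}$, the vector $Z_t$ has a density with values in $[\kappa,1/\kappa]$, for a fixed $\kappa\in(0,1)$.

**Assumption 3.** $W_t\in\{1,\dots,k\}$ and $X_t\in\{1,\dots,l\}$, with $l\ge2$ and $K=kl$. Given $(\mathcal I_{t-1},Z_t)$, the error $u_t$ is standard normal. The classes $\mathcal F$ and $\mathcal M$ consist of all functions, of $w$ and of $(w,x)$ respectively, with values in $[-1/2,1/2]$.

Assumption 1 allows any conditional heteroskedasticity. When $Z_t$ contains lags of $Y$, Assumption 2 can be imposed on an equally spaced subsample, which still satisfies (1). Constants $c,C>0$ may depend on the fixed parameters, but not on $n$, $k$ or $l$.

### 3.2 Unrestricted Feedback

**Proposition 1.** *Under Assumption 1 and any design, the least-squares test has level $\alpha$, and $\mathbb P(\text{accept},\ \Delta_n^2>6\epsilon^2+32x_\epsilon/n)\le\beta$ for $m\in\mathcal M$.*

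**Theorem 1.** *Let Assumption 1 hold, with $\mathcal F=\mathcal H_p$, $\mathcal M=\mathcal H_D$ and all designs allowed. For every $s>0$,*
$$
\rho_n^*\asymp n^{-s/(2s+D)} .
$$
*The lower bound holds for a single known design in which the $W_t$ are independent and uniform. It also holds when only stationary ergodic processes are allowed.*

For that known design, the data have exactly the same law under the null and under a mixture of alternatives. The average power of every test then equals its size.

The next result shows that knowing the alternative does not remove the cost of the null regression.

**Theorem 2.** *Let Assumption 1 hold with $q=1$, and allow all designs. Let $\mathcal F$ be any class of measurable functions with values in $[-1/2,1/2]$. Suppose there are $a>0$, $A\ge1$ and a probability measure $\mu$ such that, for all small $\epsilon$:*

- *$\mathcal F$ has a supremum-norm $\epsilon$-net of log-cardinality at most $A\epsilon^{-a}$;*
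- *$\mathcal F$ has a subset of log-cardinality at least $\epsilon^{-a}/A$ whose elements are more than $\epsilon$ apart in $L^2(\mu)$.*

*If $\mathcal M$ consists of the single function $m(w,x)=x-1/2$, then*
$$
\rho_n^*\asymp n^{-1/(2+a)} .
$$

This is the rate for estimating $r$ (Yang and Barron, 1999). For $\mathcal H_p$ it equals $n^{-s/(2s+p)}$. By Proposition 1, that rate is attainable in any fixed bounded direction, whatever $q$. The freedom from $q$ found by Lavergne, Maistre and Patilea (2015) thus survives feedback, but at a slower rate.

By contrast, with strictly exogenous covariates and convex $\mathcal F$, a test along a separating hyperplane detects this alternative at rate $n^{-1/2}$. For random samples from a partially linear model, Gu et al. (2026) show that the stochastic error in estimating $r$ need enter only through its square.

The design behind Theorem 2 is a natural one: $X_t$ is a forecast of $Y_t$. The data cannot distinguish a forecaster who is learning $r$ from a forecast that drives the response.

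### 3.3 Feedback with Bounded Densities

**Theorem 3.** *Let Assumptions 1 and 2 hold, with $\mathcal F=\mathcal H_p$ and $\mathcal M=\mathcal H_D$.*

*(i) If $s>D/2$, then $\rho_n^*\asymp n^{-2s/(4s+D)}$.*

*(ii) If $s\le D/2$, then for large $n$,*
$$
e^{-C\sqrt{\log n}}\le\rho_n^*\;n^{\frac{s(D+2s)}{D(D+4s)}}\le C(\log n)^{1/6}.
$$

*The balanced test attains the upper bounds and has level $\alpha$ under every design, whether or not Assumption 2 holds. The lower bounds apply to any test that has level $\alpha$ for random samples with uniform covariates.*

For $s>D/2$, neither stationarity nor mixing is needed for the classical rate. For $s<D/2$, the exponent lies strictly between those of estimation and of classical testing, however close $\kappa$ is to one. The reason is that a rough regression has details of size $n^{-s/D}$ on a scale the sample does not resolve. A slight tilt of the covariates towards these details can cancel all that has been learned about the main effect.

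### 3.4 Discrete Covariates

**Theorem 4.** *Let Assumption 3 hold and allow all designs. If $K\ge C$ and $n\ge CK^{4/3}$, then*
$$
c\,(k+K^{2/3})\le n\rho_n^{*2}\le C\,(k+K^{2/3})\log n .
$$
*The block test attains the upper bound.*

With exogenous covariates, the chi-square test needs only $n\Delta_n^2\ge C\sqrt K$. Estimation corresponds to the order $K$. So when $X$ has many levels, testing keeps part of its advantage, unlike in Theorem 1.

## 4 Conclusion

The ability of significance tests to detect effects below the estimation error depends on how the covariates are generated. Unrestricted feedback removes it for continuous covariates and reduces it for discrete ones. Bounded conditional densities restore it fully for $s>D/2$ and only partly for $s<D/2$.

The subpolynomial gaps in Theorems 3(ii) and 4 remain open. Those two lower bounds use designs that vary with $m$, so they do not settle the case of a known design. Our tests are conservative, and the first two take the smoothness as given.

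## 5 Proofs

Except in statements about level, $n$ is taken large. We use two martingale bounds. If $d_t$ is a function of $(\mathcal I_{t-1},Z_t)$, then $\exp(\pm\frac12\sum d_tu_t-\frac18\sum d_t^2)$ is a supermartingale, by Hoeffding's lemma or by normality. Hence
$$
\mathbb P\Big(2\Big|\sum d_tu_t\Big|>\tfrac12\sum d_t^2+4x\Big)\le2e^{-x}. \tag{2}
$$
If $V_t\in[0,1]$ is adapted to a filtration $(\mathcal G_t)$, the inequality $e^{-v}\le1-v/2$ on $[0,1]$ similarly gives
$$
\mathbb P\Big(\sum V_t\le\tfrac12\sum\mathbb E[V_t\mid\mathcal G_{t-1}]-x\Big)\le e^{-x}. \tag{3}
$$

The class $\mathcal H_d$ has supremum-norm $\epsilon$-nets of log-cardinality at most $C\epsilon^{-d/s}$ (Kolmogorov and Tikhomirov, 1961). Let $\chi_d$ be a smooth function with values in $[0,1]$ and compact support in $(0,1)^d$, equal to one on $[1/4,3/4]^d$. A sum of translates of a fixed smooth bump, rescaled to width $h$, with bounded overlap and coefficients at most $c_0h^s$, has Hölder norm $O(c_0)$. We take $c_0\le1$ small enough that all functions built this way lie in $\mathcal H_D$.

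**Lemma 2.** *Let $\mathcal F=\mathcal H_p$ and $\rho^{-p/s}=o(n)$. Suppose that, for some filtration, $W_t$ and $|m(Z_t)|$ are predictable, while $m(Z_t)$ is adapted and conditionally symmetric. For fixed $c>0$,*
$$
\mathbb P\big(\#\{t:|m(Z_t)|\ge\rho\}\ge cn,\ \Delta_n^2<c\rho^2/32\big)\to0 .
$$

*Proof.* For $f$ in a $\rho/2$-net of $\mathcal F$, let $V_t=\mathbb I(|m(Z_t)-f(W_t)|\ge\rho)$. Its conditional mean is at least $\frac12\mathbb I(|m(Z_t)|\ge\rho)$. Apply (3) with $x=cn/8$ to each of the $e^{o(n)}$ elements of the net. With probability tending to one, the first event in the display implies $\sum V_t\ge cn/8$ for all of them. Every $r\in\mathcal F$ then differs from $m$ by at least $\rho/2$ at $cn/8$ sample points or more. ∎

### 5.1 Proofs of Proposition 1 and Theorem 1

Let $\Lambda(f)=\sum\{Y_t-f(Z_t)\}^2-\sum u_t^2$ and $d_t=f(Z_t)-m(Z_t)$. By (2), with probability at least $1-\gamma$, all $f$ in the two nets satisfy
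$$
\tfrac12\sum d_t^2-4x_\epsilon\le\Lambda(f)\le\tfrac32\sum d_t^2+4x_\epsilon .
$$
On this event the statistic is at most $\frac32n\epsilon^2+8x_\epsilon$ under $H_0$. For $m\in\mathcal M$ it is at least $\frac12n\Delta_n^2-\frac32n\epsilon^2-8x_\epsilon$. This proves Proposition 1. Taking $\epsilon=n^{-s/(2s+D)}$ and $\epsilon=n^{-1/(2+a)}$ gives the upper bounds in Theorems 1 and 2.

*The prior.* Let $1/h=\lceil n^{1/(2s+D)}\rceil$, $K=h^{-D}$ and $\rho=c_0h^s$, so that $n\rho^2\le K$. Put
$$
\Psi(x)=\chi_q(x)(\cos4\pi x_1,\sin4\pi x_1).
$$
Its range contains the unit circle. Cut $[0,1]^D$ into $K$ cubes of side $h$. On cube $k$, with local coordinates $(w',x')\in[0,1]^D$, set
$$
m=\rho\,\chi_p(w')\langle\xi_k,\Psi(x')\rangle ,
$$
where the $\xi_k$ are independent and uniform on the unit circle. Responses are $\pm1$.

*The design.* Draw $W_t$ uniformly, then a cube $k_t$ uniformly among those lying above $W_t$. Take a pair of opposite unit vectors orthogonal to the posterior mean of $\xi_{k_t}$, and choose one of them, $v_t$, by a fair coin. Place $X_t$ in the cube so that $\Psi(x')=v_t$.

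This design does not depend on $m$, and it gives $\hat m_t(Z_t)=0$. By Lemma 1(ii), the mixture is exactly the null law with $m=0$ and the same design.

*Separation.* The posterior density of $\xi_k$ with respect to the uniform law is
$$
L_{k,t}(\xi)=\prod_{i<t:\,k_i=k}\{1+Y_i\rho\chi_p(w_i')\langle\xi,v_i\rangle\}.
$$
It integrates to one by induction, because of the choice of $v_i$. Under the mixture, $Y_i$ is conditionally a fair sign and $k_i$ is conditionally uniform. Therefore
$$
\mathbb E L_{k,t}(\xi)^2\le(1+\rho^2/K)^n\le e .
$$
For a unit vector $v$, the set $\{\xi:|\langle\xi,v\rangle|\le\eta\}$ has uniform probability at most $\eta$. As $k_t$ is independent of the past and of the $\xi_k$, the Cauchy–Schwarz inequality gives
$$
\mathbb P(|\langle\xi_{k_t},v_t\rangle|\le\eta)\le\sqrt{e\eta}.
$$
For a small fixed $\eta$, Markov's inequality shows that, with probability at least $1-\gamma$, this event occurs at most $2^{-p-2}n$ times. With probability tending to one, $\chi_p(w_t')=1$ at least $3\cdot2^{-p-2}n$ times. On these events $|m(Z_t)|\ge\eta\rho$ at least $2^{-p-1}n$ times. The fair coin makes $m(Z_t)$ conditionally symmetric, so Lemmas 2 and 1(i) give $\rho_n^*\ge c\rho$.

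*Stationarity.* For each $m$, including $m=0$, concatenate independent runs of length $n_1=\lceil n/\gamma\rceil$ and shift time by a uniform random phase. The resulting process is stationary and ergodic, and satisfies (1). With probability at least $1-\gamma$, the phase puts the whole sample inside one run. Given such a phase, the mixture and the null law agree. The separation argument applies with $e$ replaced by the constant bound $e^{2/\gamma}$. ∎

### 5.2 Proof of Theorem 2

It remains to prove the lower bound. Write $\|\cdot\|$ for the $L^2(\mu)$ norm, $n'=\lfloor n/2\rfloor$ and $\epsilon=C_1n^{-1/(2+a)}$. Draw $r$ uniformly from a subset of $\mathcal F$ whose elements are more than $\epsilon$ apart and whose log-cardinality $H$ lies in $[\epsilon^{-a}/A,\,2\epsilon^{-a}/A]$. Choose $C_1$ so that $n'\epsilon^2\ge160H/\gamma$.

Let $W_1,\dots,W_{n'}$ be independent with law $\mu$, and repeat them: $W_{n'+t}=W_t$. Let $Y_t=\pm1$ have conditional mean $r(W_t)$. With $\hat r_t$ the posterior mean of $r$, set
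$$
X_t=\hat r_t(W_t)+1/2 .
$$
Each $r$ gives a null law. By Lemma 1(ii), their mixture satisfies (1) with $m(w,x)=x-1/2$. We may therefore take $Q_0=Q_1$, and need only bound $\Delta_n$ for this $m$.

Put $B=(A^2/\gamma)^{1/a}$ and $n_0=\lfloor\gamma H/(2B^2\epsilon^2)\rfloor\le n'$. Because design points are repeated,
$$
n\Delta_n^2\ge\tfrac12\sum_{t\le n_0}\{\hat r_t(W_t)-\hat r_{n'+t}(W_t)\}^2 . \tag{4}
$$
The Kullback–Leibler divergence between two signs with means $v,v'\in[-1/2,1/2]$ lies between $\frac12(v-v')^2$ and $\frac43(v-v')^2$.

*Early forecasts are poor.* Compare each law with the uniform mixture over a $B\epsilon$-net, as in Yang and Barron (1999). This bounds the mutual information between $r$ and the first $n_0$ observations by
$$
A(B\epsilon)^{-a}+\tfrac43n_0B^2\epsilon^2\le2\gamma H .
$$
Fano's inequality then gives $\mathbb P(\|\hat r_t-r\|\le\epsilon/2)\le3\gamma$ for $t\le n_0$. By Markov's inequality, $\sum_{t\le n_0}\|\hat r_t-r\|^2\ge n_0\epsilon^2/8$ with probability at least $1-6\gamma$. Since $n_0\epsilon^2\to\infty$, (3) yields, with probability at least $1-7\gamma$,
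$$
\sum_{t\le n_0}(\hat r_t-r)^2(W_t)\ge n_0\epsilon^2/20 .
$$

*Late forecasts are good.* The chain rule for information gives $\frac12\sum_{t\le n'}\mathbb E\|\hat r_t-r\|^2\le H$. The terms are nonincreasing, so $\mathbb E\|\hat r_{n'}-r\|^2\le2H/n'$.

Now $\hat r_{n'+t}(W_t)$ is the conditional mean of $r(W_t)$ given data that include $W_t$ and the other $n'-1$ pairs $(W_i,Y_i)$ of the first half. These pairs are exchangeable, so its mean squared error is also at most $2H/n'$. With probability at least $1-\gamma$,
$$
\sum_{t\le n_0}(\hat r_{n'+t}-r)^2(W_t)\le\frac{2Hn_0}{\gamma n'}\le n_0\epsilon^2/80 .
$$

By (4) and the triangle inequality, $n\Delta_n^2\ge n_0\epsilon^2/160\ge cn^{a/(2+a)}$ with probability at least $1-8\gamma$. Lemma 1(i) concludes. ∎

### 5.3 Proof of Theorem 3: Upper Bounds

Put $\tau_0=n^{-1/2}+(\log n/n)^{s/D}$. Take $1/h$ to be an integer with $h\asymp(\tau_0/\sqrt n)^{2/(4s+D)}$. Both upper bounds follow if we show $\rho_n^*\le Ch^s$. Note that
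$$
K=h^{-D}=O\big(n^{(D+2s)/(D+4s)}\big)=o(n/\log n).
$$
Let $\lambda=(1-c_*^2)^{1/2}$ and $N=\lceil C_1\log n\rceil$, with $C_1\ge1$ so large that $\lambda^N\le n^{-s/D}$. Let $M$ be the largest multiple of $1/h$ with
$$
J=M^D\le c_*\kappa\lfloor n/2\rfloor/(8N).
$$
Then $JN\asymp n$ and $Mh\to\infty$. If $n$ is too small for these choices, the test accepts.

*Step 1: bias and noise, under any design.* Each step gives $|R_i|\le\lambda|\bar R_i|$. Hence $|\omega_t|\le|\bar R_i|\le C/N$. In a completed cube,
$$
\sum\omega_t\phi_t=\iota-R_{2N},\qquad |R_{2N}|\le C\lambda^N .
$$
Write $\tilde Y_j=m(z_j)+b_j+\tilde u_j$, where $\tilde u_j=\sum\omega_tu_t$. A Taylor expansion at $z_j$, with $\sum|\omega_t|\le C$, gives $|b_j|\le\delta:=C_2M^{-s}$ in every completed cube.

The terms $\omega_tu_t$ are martingale differences, and $\sum\omega_t^2\le C/N$ in each cube, completed or not. So for any vector $f$ known at the start of the half-sample,
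$$
\mathbb E[\langle f,\tilde u\rangle_J^2\mid f]\le C_3\|f\|_J^2/n . \tag{5}
$$
Set $\tau=\delta+\{C_3/(\gamma n)\}^{1/2}$, which is of order $\tau_0$.

*Step 2: level.* The range of $P$ is orthogonal to functions of $w$. Under $H_0$, rejection therefore implies $\langle\hat g,\tilde u^{(2)}\rangle_J>(\tau-\delta)\|\hat g\|_J$. By (5), this has probability at most $\gamma$.

*Step 3: completion.* For any $R$, the set where $|\langle R,\phi\rangle|\ge c_*|R||\phi|$ has measure at least $2c_*-c_*^2\ge c_*$. Under Assumption 2, an unfinished cube thus advances with conditional probability at least $c_*\kappa/J$ in each period. Apply (3), with $x=2N$, to the indicator that the cube advances or has already finished. All cubes finish in both halves with probability at least $1-2Je^{-2N}\to1$.

*Step 4: power.* Let $g=Pm$, with $m$ evaluated on the grid. Summing (5) over an orthonormal basis gives $\mathbb E\|P\tilde u^{(1)}\|_J^2\le CK/n$. With probability at least $1-4\gamma$, all cubes finish and
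$$
\begin{aligned}
\langle\hat g,m\rangle_J=\langle\tilde Y^{(1)},g\rangle_J&\ge\|g\|_J^2-\tau\|g\|_J,\\
\langle\hat g,\tilde Y^{(2)}\rangle_J&\ge\langle\hat g,m\rangle_J-\tau\|\hat g\|_J,\\
\|\hat g\|_J&\le\|g\|_J+\tau+C\sqrt{K/n}.
\end{aligned}
$$
Since $\tau\le Ch^s$ and $\tau\sqrt{K/n}\le Ch^{2s}$, the test rejects on this event once $\|g\|_J\ge Ch^s$.

*Step 5: from $g$ to $\Delta_n$.* Let $\tilde m$ be the piecewise Taylor polynomial of $m$ on the cubes of side $h$, so that $|m-\tilde m|\le Ch^s$. The piecewise polynomial $\tilde m-\mathsf A\tilde m$ equals $P\tilde m$ on the grid. As $Mh\to\infty$, its Lebesgue $L^2$ norm is at most twice its grid norm. With $\bar m(w)=\int m(w,x)\,dx$, it follows that
$$
\|m-\bar m\|_2\le\|m-\mathsf A\tilde m\|_2\le2\|g\|_J+Ch^s .
$$
So the power is at least $1-\beta$ when $\|m-\bar m\|_2\ge C_4h^s$. Otherwise, since $\bar m\in\mathcal H_p$, we have $\mathbb E\Delta_n^2\le C_4^2h^{2s}/\kappa$. Markov's inequality then gives $\mathbb P(\Delta_n\ge Ch^s)\le\beta$. ∎

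### 5.4 Proof of Theorem 3: Lower Bounds

Let $Q_0$ be the law of a random sample with $Z_t$ uniform and $Y_t$ an independent fair sign.

*The prior.* Let $\nu=2^D$. Cut $[0,1]^D$ along its last coordinate into $2^{\nu+1}$ equal slabs, labelled by $\mathbf e=(e_0,\dots,e_\nu)\in\{\pm1\}^{\nu+1}$. Stretch each slab onto $[0,1]^D$. A point becomes a pair $(\mathbf e,z')$, and $w$ depends on $z'$ only.

Let $B_1,\dots,B_K$, with $K=h^{-D}$, be copies of $\chi_D$ on the cubes of side $h$. Let $\psi\ge0$ be smooth, with compact support in $(-1,1)^D$ and integer translates summing to one. Put $\psi_j(z')=\psi(Mz'-j)$ for $j\in\{1,\dots,M-1\}^D$. Let $i(j)\in\{1,\dots,\nu\}$ be the parity class of $j$. Bumps in the same class have disjoint supports. Define
$$
m(\mathbf e,z')=e_0\Big\{\rho\sum_k\sigma_kB_k(z')+\delta\sum_j\xi_j(e_{i(j)})\psi_j(z')\Big\},
$$
where $\rho=c_0h^s$, $\delta=c_0M^{-s}$, and all the $\sigma_k$, $\xi_j(1)$ and $\xi_j(-1)$ are independent fair signs.

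*Part (i).* This is Ingster's argument. Drop the second sum, take $1/h=\lceil n^{2/(4s+D)}\rceil$, and use independent uniform covariates with responses $\pm1$. For independent prior draws $m,m'$,
$$
1+\chi^2(Q_1,Q_0)=\mathbb E\Big(1+\int mm'\Big)^n\le\cosh(n\rho^2/K)^K\le e^{c_0^4/2}.
$$
For small $c_0$, the total variation distance is at most $\gamma$. Lemma 2 applies through the sign $e_0$, and Lemma 1(i) concludes.

*Part (ii): parameters.* Fix $\eta\in(0,1/6]$ with $(1-4\eta)^\nu\ge\kappa$, and put
$$
M=\big\lceil2(ne^{\sqrt{\log n}})^{1/D}\big\rceil,\qquad \ell=\lceil2\sqrt{\log n}\rceil,\qquad \epsilon=\eta3^{-\ell}.
$$
Let $1/h$ be the smallest positive integer for which
$$
\rho^2\sqrt{n/K}\,\log n\le\epsilon\delta . \tag{6}
$$
Then
$$
\rho=n^{-\frac{s(D+2s)}{D(D+4s)}}e^{-O(\sqrt{\log n})},\qquad K=n^{\frac{D+2s}{D+4s}+o(1)} .
$$
In particular $\delta=o(\rho)$ and $\delta=o(\epsilon)$. Also $Mh\to\infty$, so $\sum_j\psi_j=1$ on the support of every $B_k$.

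*The design.* We generate unobserved auxiliary signs along with the data. Posteriors below condition on the past including these signs, and bars denote posterior means. Let $L_j$ be the posterior density of $\xi_j=(\xi_j(1),\xi_j(-1))$ relative to the uniform law on $\{\pm1\}^2$. Each period has four steps.

1. Draw $z'$ uniformly. Call $j$ *active* if $\psi_j(z')>0$; each class has at most one active index. Put $v=-(\rho/\delta)\sum_k\bar\sigma_kB_k(z')$.

2. For each active $j$, independently draw $e_{i(j)}=\pm1$ with mean
$$
g_j(\xi_j)=\frac{\{v-\bar\xi_j(1)\}\,\xi_j(1)-\{v-\bar\xi_j(-1)\}\,\xi_j(-1)}{L_j(\xi_j)} .
$$
The other coordinates of $\mathbf e$, including $e_0$, are independent fair signs. Set $Z_t=(\mathbf e,z')$.

3. Draw independent signs $S_0,\dots,S_\nu$. The mean of $S_0$ is $(\nu+1)\rho\sum_k\sigma_kB_k(z')$. For active $j$, the mean of $S_{i(j)}$ is $(\nu+1)\delta\,\xi_j(e_{i(j)})\psi_j(z')$. The other signs are fair.

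4. Draw $Y_t=\pm1$ with mean $e_0(\nu+1)^{-1}\sum_iS_i$.

The scheme *fails* as soon as some $j$ has been active $\ell$ times, or $\max_k|\bar\sigma_k|>\epsilon\delta/\rho$. In all later periods, every $e_i$ is fair.

Model (1) holds by construction. Each conditional probability above involves at most one of the parameters $\sigma_k,\xi_j$. These parameters therefore remain independent under the posterior.

*Assumption 2 holds.* Before failure, $|v|\le\epsilon$. Let $\lambda_j=\|L_j-1\|_\infty$. Then $|\bar\xi_j(\pm1)|\le\lambda_j$, so $|g_jL_j|\le2(\epsilon+\lambda_j)$.

Step 2 replaces $L_j$ by $L_j(1+e_{i(j)}g_j)$. While $L_j\le2$, Step 3 changes it by at most $8(\nu+1)\delta\le\epsilon$. An active period thus raises $\lambda_j$ to at most $3(\lambda_j+\epsilon)$. By induction over at most $\ell$ active periods,
$$
\lambda_j+\tfrac32\epsilon\le\tfrac32\epsilon\,3^\ell=\tfrac32\eta,
\qquad\text{and hence}\qquad |g_j|\le4\eta .
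$$
So Step 2 is well defined, and the conditional density of $Z_t$ lies between $(1-4\eta)^\nu$ and $(1+4\eta)^\nu$. Averaging over the unobserved past signs preserves these bounds.

*The mixture agrees with $Q_0$ until failure.* The functions $1,\xi_j(1),\xi_j(-1)$ are orthonormal under the uniform law. Consequently
$$
\int g_jL_j=0,\qquad \int\xi_j(e)(1+eg_j)L_j=v\quad\text{for } e=\pm1 .
$$
By the first identity, the coordinates of $\mathbf e$ are conditionally independent fair signs under the mixture, so $Z_t$ is conditionally uniform. By the second, the posterior mean of $m(Z_t)$, given also $Z_t$, is
$$
e_0\Big\{\rho\sum_k\bar\sigma_kB_k(z')+\delta v\sum_j\psi_j(z')\Big\}=0 .
$$
So $Y_t$ is conditionally fair. Replacing the observations after failure by fresh ones produces a sample from $Q_0$. Hence $\mathrm{TV}(Q_0,Q_1)\le\mathbb P(\text{failure})$.

*Failure is unlikely.* Some $j$ is active $\ell$ times with probability at most
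$$
M^D\{n(2/M)^D\}^\ell\le M^Dn^{-2}\to0 .
$$
Each $\bar\sigma_k$ is a martingale started at zero. In each period it moves with conditional probability at most $1/K$, and by at most $C\rho$.

Freedman's (1975) inequality states that a martingale started at zero, with increments bounded by $b$ and total conditional variance at most $V$, ever leaves $[-x,x]$ with probability at most $2\exp\{-x^2/(2V+2bx)\}$. Take $x=\rho\sqrt{n/K}\log n$, which is at most $\epsilon\delta/\rho$ by (6). The second kind of failure then has probability at most $2Ke^{-c\log^2n}\to0$.

Finally, $|m(Z_t)|\ge\rho/2$ whenever some $B_k(z')=1$. This happens independently across periods with probability at least $2^{-D}$. Since $\rho^{-p/s}\le CK=o(n)$, Lemma 2 applies through $e_0$, and Lemma 1(i) gives $\rho_n^*\ge c\rho$. ∎

### 5.5 Proof of Theorem 4

*Upper bound.* We may generate the errors at successive visits to each cell from a sequence of independent standard normals drawn in advance. There are $G\le C\theta^{-1}\log n$ possible blocks per cell.

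The statistic $T(m)$ is a martingale with increments $(2Su_t+u_t^2-1)/b_B$, where $S$ is the sum of the earlier errors in the block. Each possible block contributes at most $b_B(4b_B+2)/b_B^2\le6$ to its variance. Thus
$$
|T(m)|\le(6KG/\gamma)^{1/2}\le CK^{2/3}\sqrt{\log n}
$$
with probability at least $1-\gamma$. Under $H_0$ we have $\min_rT(r)\le T(m)$, which proves the level.

For $r\in\mathcal F$, let $d=m-r$ and $d_t=d(Z_t)$, and let $U_B$ be the sum of the errors in block $B$. A complete block in cell $z$ contributes $2d(z)U_B+d(z)^2N_B$ to $T(r)-T(m)$. An incomplete block contributes at least $2d(z)U_B-2|d(z)U_B|$.

A cell with $n_z$ visits has at most one incomplete block, and that block has $b_B\le\theta n_z$. With probability tending to one, all of the at most $Kn$ partial block sums satisfy $U_B^2\le Cb_B\log n$. For an incomplete block it follows that
$$
2|d(z)U_B|\le\tfrac18d(z)^2n_z+C\theta\log n .
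$$
Next apply (2) on a grid of $\mathcal F$ with mesh $n^{-2}$, and use $\sum|u_t|\le2n$ to pass to all of $\mathcal F$. With probability tending to one, uniformly in $r$,
$$
2\Big|\sum d_tu_t\Big|\le\tfrac12\sum d_t^2+Ck\log n .
$$
Since $\theta\le1/4$, these bounds give, for all $r\in\mathcal F$,
$$
\begin{aligned}
T(r)&\ge T(m)+\big(1-\theta-\tfrac12-\tfrac18\big)\sum d_t^2-C(k+K\theta)\log n\\
&\ge T(m)+\tfrac18n\Delta_n^2-C(k+K^{2/3})\log n .
\end{aligned}
$$
This proves the upper bound.

In both lower bounds, unused periods are spent in a reserved cell where $m=0$. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function.

*The term $K^{2/3}$.* Now let $\theta=\gamma K^{-1/3}$. Give the unreserved cells independent values $\pm\theta$ with equal probabilities, and visit them in turn. After a response $y$ in cell $z$, stay there with probability $\min(1,e^{-2m(z)y})$.

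The density of observing $y$ and staying is $\min\{\varphi(y-\theta),\varphi(y+\theta)\}$, whatever the sign of $m(z)$. So that sign remains fair for as long as the cell is sampled. Under the mixture, each of these responses has conditional density
$$
\bar\varphi(y)=\tfrac12\{\varphi(y-\theta)+\varphi(y+\theta)\},
$$
and the probability of staying is a function of $y$ alone. Let $Q_0$ use this last rule with $m=0$.

Under $Q_1$, and before truncation at $n$, the numbers of visits are independent geometric variables, independent of the signs. The leaving probability is $2\Phi(\theta)-1\in[\theta/2,\theta]$. Since $\chi^2(\bar\varphi,\varphi)=\cosh\theta^2-1\le\theta^4$, the chain rule gives
$$
\mathrm{KL}(Q_1,Q_0)\le(2K/\theta)\,\theta^4=2\gamma^3 .
$$
Hence $\mathrm{TV}(Q_0,Q_1)\le\gamma$. If $n\ge2K^{4/3}/\gamma^2$, all visits end within the sample with probability at least $1-\gamma$.

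Form at least $K/4$ disjoint pairs of unreserved cells that share a value of $w$. Independently, and with probability at least $1/8$, a pair has opposite signs and at least $1/(2\theta)$ visits in each cell. Such a pair contributes at least $\theta$ to $n\Delta_n^2$. For large $K$, therefore, $n\Delta_n^2\ge cK^{2/3}$ with probability at least $1-2\gamma$.

*The term $k$.* We may assume $k$ is large, since otherwise the previous bound suffices. Reserve one value of $w$. For each other $w$, let $m(w,1)=\sigma/2$ and $m(w,2)=\sigma'/2$, with independent fair signs. Sample $(w,1)$ once. Let $y$ be the response and $\pi(\cdot\mid y)$ the posterior law of $\sigma$. Then, with probability $\pi(\sigma'\mid y)$, sample $(w,2)$ once.

Under the mixture, the second sample is taken with probability $1/2$ whatever $y$. Given that it is taken, $\sigma'$ has law $\pi(\cdot\mid y)$. The data thus have exactly the law of the null mixture in which $r(w)=\sigma/2$ and a fair coin decides on the second sample.

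Independently across $w$, and with a fixed positive probability, both cells are sampled and $\sigma\ne\sigma'$. Each such $w$ contributes $1/2$ to $n\Delta_n^2$. Hence $n\Delta_n^2\ge ck$ with probability at least $1-\gamma$. Applying Lemma 1(i) to the two constructions completes the proof. ∎
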